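# Exact realization of the Kundu–Eckhaus equation and its breathers and positons in a nonlinear electrical transmission line

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kundu–Eckhaus (KE) equation with a linear potential has been proposed as a model of the modified Noguchi transmission line, with its higher-order terms postulated. We derive it from Kirchhoff's laws and prove that the circuit follows it. For the line without shunt inductors, we obtain the envelope equation at every zero of the cubic coefficient and show that suitable circuit parameters make it exactly the KE equation. An arbitrary time-dependent linear potential is produced by a free long wave in the same homogeneous line. Every smooth localized envelope, including positons of all orders and localized breathers, is followed by true finite-energy solutions on any finite interval of slow time. The pulse has amplitude $\epsilon^{1/2}$ and the uniform error is $O(\epsilon^{3/2})$.

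## I. Introduction

Modulated waves in the modified Noguchi line are usually described by the nonlinear Schrödinger (NLS) equation [1,2]. Sinthuja, Senthilvelan and Murali [3] replaced it by the KE equation [4] and studied a breather and a second-order positon under three linear potentials.

Their treatment leaves three gaps. The coefficient $\beta_1$ of the quintic and Raman terms is not related to the circuit, and these terms do not arise at the order of their expansion. The DC voltage that generates the potential is short-circuited by the shunt inductors. Finally, the waveforms are not shown to be close to any solution of the circuit.

Quintic and derivative terms become leading where the cubic coefficient vanishes. This was found formally for water waves by Johnson and by Kakutani and Michihiro [5], whose scaling we use. Heß and Schneider [6] proved derivative NLS approximation theorems, for analytic data and for a Klein–Gordon model with cubic nonlinearity. Our line has a quadratic nonlinearity that resonates with long waves. Schneider [7] treated this resonance for Fermi–Pasta–Ulam chains at the smaller NLS amplitude $\epsilon$. We know of no earlier proof that a circuit or lattice obeys the KE equation.

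Section II derives the envelope equation and proves that an exact KE point exists (Theorem 1). Section III describes breathers and positons under a general potential. Section IV proves that the circuit follows them (Theorem 2). The proof uses normal forms, a separate scaling of the long-wave error as in [7], and a weighted energy of the type introduced by Doi and Alinhac [8]. Section V concludes.

## II. Model and circuit equation

We take the circuit of [3] with infinitely many cells and without shunt inductors, so that $\omega_0=0$. Time is scaled so that $u_0=1$. Put
$$\nabla f(x)=f(x+\tfrac12)-f(x-\tfrac12),\qquad M=1-\gamma\nabla^2,\qquad N(V)=-\alpha V^2+\beta V^3,$$
with $\gamma\ge0$ and $\alpha\neq0$. With voltages at the integers and currents at the half-integers, Kirchhoff's laws are
$$q_t+\nabla I=0,\qquad I_t+\nabla V=0,\qquad q=MV+N(V).\tag{1}$$
Eliminating $I$ gives Eq. (2) of [3] with $\omega_0=0$. The dispersion relation is
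$$\Omega(p)=\frac{2\sin(p/2)}{\sqrt{M(p)}},\qquad M(p)=1+4\gamma\sin^2(p/2).$$
The function $\Omega$ is odd, satisfies $\Omega(p+2\pi)=-\Omega(p)$, and has $\Omega'(0)=1$ and $\Omega''<0$ on $(0,2\pi)$. Therefore
$$|\Omega(p+p')|<|\Omega(p)|+|\Omega(p')|\qquad(p,p'\notin2\pi\mathbb Z).\tag{2}$$

Fix $k\in(0,\pi)$. Write $\omega=\Omega(k)$, $v=\Omega'(k)\in(0,1)$, $P=\Omega''(k)/2<0$ and $M_1=M(k)$. Define
$$L_0=1-v^{-2},\qquad L_j=M(jk)\Big(1-\frac{\Omega(jk)^2}{j^2\omega^2}\Big)\quad(j\ge2),$$
$$\mu_0=\frac{2\alpha}{L_0},\qquad \mu_2=\frac{\alpha}{L_2},\qquad Q=\frac{\omega}{2M_1}\big[3\beta-2\alpha(\mu_0+\mu_2)\big].$$
By (2), $L_j>0$ for $j\geq 2$. The NLS coefficient $Q$ vanishes at $\beta_*=\frac23\alpha(\mu_0+\mu_2)$. We take
$$\beta=\beta_*+\epsilon\tilde\beta,\quad h=\epsilon^{1/2},\quad\theta=kx-\omega t,\quad\zeta=\epsilon(x-vt),\quad\tau=\epsilon^2t,\quad Y=\epsilon\zeta .$$
Primes on $\mu_0,\mu_2,Q$ denote $k$-derivatives at fixed circuit parameters, with $\beta=\beta_*$.

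### A. The envelope equation

We shall obtain
$$i\psi_\tau+P\psi_{\zeta\zeta}+Q_1|\psi|^2\psi-iQ'|\psi|^2\psi_\zeta-4iP\beta_1(|\psi|^2)_\zeta\psi+Q_5|\psi|^4\psi+\Gamma(\tau)\zeta\psi=0,\tag{3}$$
where
$$\beta_1=-\frac{\alpha^2\omega v}{M_1(1-v^2)^2}\ne0,\qquad Q_1=\frac{3\omega\tilde\beta}{2M_1},\qquad Q_5=\frac{\omega C_*}{2M_1}+2\beta_1Q'+16P\beta_1^2,$$
$$C_*=-\alpha\mu_0(\mu_0^2+6\mu_2^2)+9\beta_*(\mu_0^2+2\mu_0\mu_2+2\mu_2^2)-\frac{3(2\alpha\mu_2-\beta_*)^2}{L_3}.$$
Below, $\mathcal S$ is the Schwartz class in $\zeta$, and $\langle\zeta\rangle=(1+\zeta^2)^{1/2}$.

**Lemma 1.** Let $\Gamma\in C^\infty[0,T_0]$ be real, and let $\psi\in C^\infty([0,T_0];\mathcal S)$ solve (3). There is a smooth pair $(V^a,I^a)$ that satisfies (1) for $0\le\tau\le T_0$ up to $O(\epsilon^7)$ in $\ell^2$, with
$$V^a=\sum_{r=1}^4h^rV^{(r)}(\theta,\zeta,\tau)+\epsilon F(Y,\tau)+\epsilon^2F_2(Y,\tau)+O(h^5\langle\zeta\rangle^{-\infty})+O(\epsilon^3\mathbf 1_{|Y|\le C}).\tag{4}$$
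Each $V^{(r)}$ is Schwartz in $\zeta$ and contains only harmonics $e^{ij\theta}$ with $|j|\le r$ and $j\equiv r\pmod 2$. The first two are
$$V^{(1)}=\psi e^{i\theta}+\text{c.c.},\qquad V^{(2)}=\mu_0|\psi|^2+(\mu_2\psi^2e^{2i\theta}+\text{c.c.}).$$
The functions $F,F_2$ are smooth, compactly supported, and vanish at $Y=0$.

*Proof. Step 1: all harmonics except the first.* For now let $\psi$ be arbitrary. Fix a smooth step function $H(\zeta)$, equal to $0$ for $\zeta\le-1$ and to $1$ for $\zeta\ge1$. We seek $U=(V,I)$ as a formal series
$$U=U^{\rm loc}(\theta,\zeta,\tau)+(1-H)U^-(Y,\tau)+HU^+(Y,\tau).$$
Here $U^{\rm loc}$ is a series in $h$ with Schwartz coefficients, and its first voltage harmonic is exactly $h\psi$. The $U^\pm$ are series in $\epsilon$ with compactly supported coefficients. The residual has the same form, once we expand the shifts in $\epsilon$ and Taylor expand $U^\pm(\epsilon\zeta,\tau)$ wherever it multiplies a Schwartz function.

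Each coefficient of $U^\pm$ must solve
$$(\partial_\tau-v\partial_Y)V+I_Y=S_1,\qquad(\partial_\tau-v\partial_Y)I+V_Y=S_2,\tag{5}$$
with sources known from lower orders. Its trace at $Y=0$ can be prescribed freely. To do so, solve with zero initial data and add two compactly supported waves of speeds $\pm1-v\neq0$. We fix a linear rule for this construction.

Put $c_0=-M_1\Gamma/(\alpha\omega)$. Give the order-$\epsilon$ coefficient of $U^-$ the trace $\big(0,-(1-v^2)\int_0^\tau c_0\big)$, and give its higher coefficients zero trace. By (5), the leading voltage $F$ satisfies
$$F(0,\tau)=0,\qquad F_Y(0,\tau)=c_0(\tau).\tag{6}$$

For $j\ne0$, the second equation in (1) determines $I_j$ from $V_j$. For $|j|\ge2$, the first equation then determines $L_{|j|}$ times each coefficient of $V_j$ from lower orders.

For $j=0$, let $u_r(\tau)$ be the trace of $U^+-U^-$ at order $\epsilon^r$, and let $U_r$ be the mean of $U^{\rm loc}$ at that order. The localized equation at order $\epsilon^{r+1}$ is
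$$\begin{pmatrix}-v&1\\1&-v\end{pmatrix}\partial_\zeta(U_r+Hu_r)=\text{a known Schwartz function}.$$
Integration from $-\infty$ determines $U_r\in\mathcal S$ and $u_r$, and then (5) determines $U^+$ at order $\epsilon^r$. One finds $u_1=0$, while $u_2$ is proportional to $\frac d{d\tau}\int|\psi|^2$. Every coefficient obtained in this step is a polynomial functional of $\psi$ and $\bar\psi$.

*Step 2: the first harmonic.* Eliminating $I$ from the mean equations gives, for bounded $\zeta$,
$$(\epsilon\partial_\tau-v\partial_\zeta)^2(V_0+N_0)=\partial_\zeta^2V_0+O(\epsilon^3),$$
where $N_j$ is the $j$th harmonic of $N(V)$. The linear operator on the second harmonic is $L_2(k-\frac{i\epsilon}2\partial_\zeta)+O(\epsilon^2)$. Hence
$$\begin{aligned}
V_0&=h^2\mu_0|\psi|^2+h^4\Big(c_0\zeta-\frac{n_0}{L_0}|\psi|^4+\frac{4\alpha v}{(1-v^2)^2}\int_{-\infty}^\zeta(|\psi|^2)_\tau\Big)+\dots,\\
V_2&=h^2\mu_2\psi^2-h^4\Big(i\mu_2'\psi\psi_\zeta+\frac{n_2}{L_2}|\psi|^2\psi^2\Big)+\dots,\qquad V_3=h^3\mu_3\psi^3+\dots,
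\end{aligned}$$
with
$$\mu_3=\frac{2\alpha\mu_2-\beta_*}{L_3},\qquad n_0=-\alpha(\mu_0^2+2\mu_2^2)+6\beta_*(\mu_0+\mu_2),$$
$$n_2=-2\alpha(\mu_0\mu_2+\mu_3)+3\beta_*(\mu_0+2\mu_2).$$

The remaining equation is
$$\frac{2M_1}{\omega}h^5(i\psi_\tau+P\psi_{\zeta\zeta})+N_1=O(h^7).$$
Its $h^3$ term vanishes by the choice of $\beta_*$. The coefficient of $h^5|\psi|^4\psi$ in $N_1$ is
$$\mu_0n_0+2\mu_2n_2-2\alpha\mu_2\mu_3+3\beta_*(\mu_0^2+2\mu_0\mu_2+2\mu_2^2+\mu_3)=C_*.$$
At order $h^5$ we thus obtain $\mathcal F(\psi)=0$, where $a_2=\alpha\omega\mu_2'/M_1$ and
$$\mathcal F=i\psi_\tau+P\psi_{\zeta\zeta}+Q_1|\psi|^2\psi+\Gamma\zeta\psi+ia_2|\psi|^2\psi_\zeta+\frac{\omega C_*}{2M_1}|\psi|^4\psi+4\beta_1\psi\int_{-\infty}^\zeta(|\psi|^2)_\tau .$$

Since $\mu_0'=-8\alpha Pv/(1-v^2)^2$, we have $a_2=-Q'-8P\beta_1$. Let $\mathcal K(\psi)$ be the left side of (3). Then
$$2\operatorname{Im}(\bar\psi\mathcal K)=(|\psi|^2)_\tau+\big(2P\operatorname{Im}(\bar\psi\psi_\zeta)+\tfrac12a_2|\psi|^4\big)_\zeta .\tag{7}$$
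Using $\operatorname{Im}(\bar\psi\psi_\zeta)\psi=-i|\psi|^2\psi_\zeta+\frac i2(|\psi|^2)_\zeta\psi$, we get
$$\mathcal F=(1+\mathcal A)\mathcal K,\qquad \mathcal Af=8\beta_1\psi\int_{-\infty}^\zeta\operatorname{Im}(\bar\psi f).$$
So (3) implies $\mathcal F=0$. By (7), it also implies $u_2=0$.

*Step 3: correctors.* Replace $\psi$ in Step 1 by $\psi+\epsilon\psi_1+\epsilon^2\psi_2+\cdots$. Each $\psi_r$ must solve $(1+\mathcal A)\,d\mathcal K(\psi)\psi_r=f_r$, with $f_r\in\mathcal S$ known. Since $\mathcal A^2=0$, the first factor has inverse $1-\mathcal A$.

What remains is a linear Schrödinger equation for $\varphi=\psi_r$. Its first-order terms are $i\varphi_\zeta$ times a real Schwartz function and $\bar\varphi_\zeta$ times a Schwartz function. Neither loses a derivative in the $L^2$ estimate, because $\operatorname{Re}(\bar\varphi\varphi_\zeta)$ and $\bar\varphi\bar\varphi_\zeta$ are exact derivatives. The same estimate closes for $\sum_{a+b\le m}\|\zeta^a\partial_\zeta^b\varphi\|^2$, for every $m$. Parabolic regularization therefore gives a Schwartz solution on $[0,T_0]$ with zero initial data.

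Now $U^+-U^-=O(\epsilon^3)$. Truncating at a sufficiently high order proves the lemma. ∎

The removal of the shunt inductors is essential in this expansion. If $\omega_0>0$, the mean equation reads $\omega_0^2V_0=O(\epsilon^3)$, and neither the Raman term nor the potential is generated.

### B. The Kundu–Eckhaus point

Equation (3) is the KE equation with a linear potential,
$$i\psi_\tau+P\psi_{\zeta\zeta}+Q_1|\psi|^2\psi+4P\beta_1^2|\psi|^4\psi-4iP\beta_1(|\psi|^2)_\zeta\psi+\Gamma\zeta\psi=0,\tag{8}$$
precisely when
$$Q'=0,\qquad\Delta:=C_*+\frac{24M_1P\beta_1^2}{\omega}=0.\tag{9}$$
(Equation (7a) of [3] has $P\beta_1^2$ in the quintic term. The factor 4 is needed to reach its Eq. (9).)

**Theorem 1.** There exist $\gamma>0$ and $k\in(0,\pi/2)$ such that (9) holds for every $\alpha\ne0$.

*Proof.* By homogeneity take $\alpha=1$. Put $u=\sin^2(k/2)$, $w=4\gamma u$, $m=M_1=1+w$ and $E=um+3w(1-u)$. Then
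$$v^2=\frac{1-u}{m^3},\qquad P\omega=-\frac{E}{2m^3},\qquad\mu_0=-\frac{2(1-u)}{m^3-1+u},$$
$$L_2=u+3w(1-u),\qquad L_3=1+\Big(w-\frac m9\Big)(3-4u)^2.$$
Differentiating $\mu=\mu_0+\mu_2$ at fixed $\gamma$ shows that $Q'=0$ is equivalent to
$$\Phi:=2m^2EL_2^2-[u+3w(1-2u)](m^3-1+u)^2=0.$$
Also
$$\Delta=-\mu_0(\mu_0^2+6\mu_2^2)+6\mu(\mu^2+\mu_2^2)-\frac{4(2\mu_2-\mu_0)^2}{3L_3}-\frac{12Ev^2}{m^4(1-v^2)^4}.\tag{10}$$
Both functions are continuous on the rectangle $0\le u\le\frac12$, $1\le w\le w_1$. We examine its four edges.

*Edge $w=1$.* Here $\Phi=69-157u+259u^2-27u^3\ge69-157u+245u^2>0$.

*Edge $w=w_1$.* We have $\Phi\le54m^5-\frac12(m^3-1)^2$, which is negative if $w_1$ is large.

*Edge $u=0$.* Here $\Phi=3w^3[18(1+w)^2-(w^2+3w+3)^2]$. Its only positive zero lies in $(1.89,1.9)$. At that zero,
$$0<\mu_2<0.177,\qquad 0.085<-\mu_0<0.087,\qquad 0<\mu<0.092,\qquad v^2>0.04.$$
The first two terms of (10) sum to less than $0.04$. The last term has modulus greater than $36(1.89)/(2.9^7\cdot0.96^4)>0.046$. Hence $\Delta<0$ there.

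*Edge $u=\frac12$.* Here $\Phi>\frac14m^2[(4m-3)(3m-2)^2-2m^4]$. The product in the bracket is at least $10m^3$ for $m\ge2$ and at least $22m^3$ for $m\ge5$. So every zero has $m>11$. In that range,
$$\mu_2=\frac2{3m-2}>\frac2{3m},\qquad L_3=\frac{8m}9,\qquad 0<-\frac{\mu_0}{\mu_2}<0.012.$$
The first three terms of (10) sum to at least
$$\frac{\mu_2^2}{m}\big[8(0.988)^3-1.5(2.012)^2\big]>\frac{0.7}{m^3}.$$
The last term has modulus less than $13/m^6$. Hence $\Delta>0$ at every zero of $\Phi$ on this edge.

By compactness, for large $K$ the function $\Delta+K(u-\frac14)|\Phi|$ is negative on $u=0$ and positive on $u=\frac12$. The Poincaré–Miranda theorem gives an interior common zero of this function and $\Phi$. At that point $\Delta=0$, and we take $\gamma=w/(4u)$. ∎

## III. Dynamical behavior of breather and positon solutions of the KE equation

Fix a KE point and any $\beta_2\ne0$. Put $\lambda=\beta_1/\beta_2$, and choose $\tilde\beta$ so that $Q_1=2P\lambda^2$. The accelerating-frame transformation [9,3]
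$$\psi=\Psi\big(\lambda(\zeta-\xi(\tau)),\,P\lambda^2\tau\big)e^{i(\Lambda_1\zeta+\Lambda_2)},\qquad\dot\Lambda_1=\Gamma,\quad\dot\Lambda_2=-P\Lambda_1^2,\quad\dot\xi=2P\Lambda_1,\tag{11}$$
turns (8) into
$$i\Psi_T+\Psi_{XX}+2|\Psi|^2\Psi+4\beta_2^2|\Psi|^4\Psi-4i\beta_2(|\Psi|^2)_X\Psi=0.$$
Kundu's gauge transformation [4] solves this equation by
$$\Psi=\mathcal U\exp\Big(2i\beta_2\int_{-\infty}^X|\mathcal U|^2\Big),\qquad i\,\mathcal U_T+\mathcal U_{XX}+2|\mathcal U|^2\mathcal U=0.\tag{12}$$
We may take for $\mathcal U$ any multiple-pole soliton (a positon of any order) or any soliton bound state (a localized breather) [10]. These are global Schwartz solutions, so (11) and (12) give envelopes to which Lemma 1 applies on every interval $[0,T_0]$.

The pulse follows the path $\ddot\xi=2P\Gamma$. Up to an affine function of $\tau$, the three types of potential in [3] give:

- **Case (i), constant.** $\Gamma=A_0$ gives $\xi=PA_0\tau^2$.
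- **Case (ii), periodic.** $\Gamma=A_0+A_1\cos\omega_1\tau$ gives $\xi=PA_0\tau^2-2PA_1\omega_1^{-2}\cos\omega_1\tau$.
- **Case (iii), exponential.** $\Gamma=b_0e^{b_1\tau}$ gives $\xi=2Pb_0b_1^{-2}e^{b_1\tau}$.

Any other smooth path is obtained by taking $\Gamma=\ddot\xi/(2P)$. The potential translates $|\psi|$ without changing its height. The KE terms add the phase shift $2\beta_2\int|\mathcal U|^2dX$ across the pulse, which is independent of $\epsilon$.

## IV. Breathers and positons in the electrical transmission line

**Theorem 2.** Let $\gamma\ge0$, $\alpha\neq0$, $k\in(0,\pi)$ and $\beta=\beta_*+\epsilon\tilde\beta$. Let $T_0>0$ be arbitrary, and let $\Gamma$ and $\psi$ be as in Lemma 1. There are $C,\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$.

Every solution of (1) whose initial state lies within $\epsilon^5$ of $(V^a,I^a)$ in $\ell^2$ exists for $0\le t\le T_0/\epsilon^2$. Throughout this interval,
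$$\sup_n\Big|V_n-\epsilon^{1/2}(\psi e^{i\theta}+\text{c.c.})-\epsilon\big[\mu_0|\psi|^2+(\mu_2\psi^2e^{2i\theta}+\text{c.c.})+F(\epsilon\zeta,\tau)\big]\Big|\le C\epsilon^{3/2}.\tag{13}$$
At a KE point, this applies to all the positons and breathers of Sec. III, for every $\beta_2\ne0$ and every smooth $\Gamma$.

The term $\epsilon F$ is a free long wave. By (6), it has zero voltage and a prescribed slope along the moving line $\zeta=0$. No external forcing is used.

The main difficulty is that the linearized equation has coefficients of size $\epsilon^{1/2}$, so that a direct estimate permits growth like $\exp(C\epsilon^{-3/2})$. We show that the growth is at most $C/\epsilon$.

### A. Linearization and resonances

We work in $\ell^2(\frac12\mathbb Z)$, with Fourier multipliers $m(\hat p)$ whose symbols are smooth and $4\pi$-periodic. Put
$$\sigma=e^{2\pi ix},\qquad g=M^{-1/2},\qquad J=i\Omega(\hat p),\qquad b=\tfrac12(1+\sigma)N'(V^a).$$
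Let $R=g\,\delta q$ at the integers and $R=\delta I$ at the half-integers. The linearization of (1) at $V^a$ is
$$R_t=-J(1+gbg)^{-1}R.\tag{14}$$

We call an operator $O_{\rm loc}(\epsilon^a)$ if it remains $O(\epsilon^a)$ after multiplication on both sides by any power of $\langle\zeta\rangle$. A *monomial* is an operator $f(\zeta,\tau)e^{ij\theta}\sigma^lm(\hat p)$ with $f\in\mathcal S$ and $l\in\{0,1\}$. It takes the input wavenumber $p$ to the output $p'=p+jk+2\pi l$.

Multipliers have rapidly decaying kernels. Taylor's formula therefore gives
$$m(\hat p)fe^{ij\theta}\sigma^l=e^{ij\theta}\sigma^l\sum_{r<r_0}\frac{(-i\epsilon)^r}{r!}(\partial_\zeta^rf)\,m^{(r)}(\hat p+jk+2\pi l)+O_{\rm loc}(\epsilon^{r_0}).\tag{15}$$
The same expansion holds, with an ordinary remainder, if $f$ merely has bounded derivatives. We use it for all products and commutators below.

Let $b_o=\frac12(1+\sigma)N'(\epsilon F+\epsilon^2F_2)$ and $G=(1+gb_og)^{-1}$. Then $|b_o|\le C\epsilon^2\langle\zeta\rangle$, and the $x$- and $t$-derivatives of $F(Y,\tau)$ and $F_2(Y,\tau)$ are $O(\epsilon^2)$. By (4), the unknown $G^{1/2}R$ evolves with generator
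$$-J_*+\sum_{r=1}^4h^r\mathcal L_r+O_{\rm loc}(h^5)+O(\epsilon^3),\qquad J_*=G^{1/2}JG^{1/2}.\tag{16}$$
Each $\mathcal L_r$ is a sum of monomials with $|j|\le r$ and $j\equiv r\pmod2$.

The operator $J_*$ is skew-adjoint and has three further properties.

- Since $\sigma J=-J\sigma$, we have $J_*=J+\alpha\epsilon Fg^2J+O(\epsilon^2)$.
- The product of $J_*-J$ with a monomial, in either order, is $O_{\rm loc}(\epsilon^2)$.
- If $\chi$ is $2\pi$-periodic, then $[\chi(\hat p),J_*]=O(\epsilon^3)$.

Commuting a monomial with $\partial_t+J$ multiplies its symbol, to leading order, by $id_{jl}$, where
$$d_{jl}(p)=\Omega(p')-\Omega(p)-j\omega .$$
Put $s(p)=\Omega'(p)-v$. Modulo $4\pi$, its only zeros are the simple zeros $\pm k$. The zeros of $d_{jl}$ are as follows; negative $j$ follow by conjugation.

**(a)** $d_{00}\equiv0$, and $d_{01}=-2\Omega$ has simple zeros on $2\pi\mathbb Z$.

**(b)** For $j=1$, (2) forces $p\in2\pi\mathbb Z$ or $p'\in2\pi\mathbb Z$. In the second case $p=-k$, and the zero is simple because $\pm1-v\neq0$.

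**(c)** For $j\ge2$, (2) excludes $p\in2\pi\mathbb Z$ and $p'\in2\pi\mathbb Z$. For $j=3$ it also excludes $p=\pm k$.

**(d)** For $j=2$, the equation is $\Omega(p')+\Omega(-p)=2\omega$. By (2) both terms are positive, so we may take $p',-p\in(0,2\pi)$. Their sum is $2k$ or $2k+2\pi$. In the first case, strict concavity gives $p'=-p=k$ and $l=0$, and this zero is exactly double. In the second case $p',-p>2k$, so
$$s(p)<0\quad\text{and}\quad s(p')<0.\tag{17}$$

Thus both partners in a nontrivial four-wave resonance lag behind the pulse.

### B. Normal form

**Lemma 2.** There is a real operator $\mathcal T=1+O_{\rm loc}(h)$ such that $y=\mathcal T^{-1}G^{1/2}R$ satisfies
$$y_t=\big[-J_*+i\epsilon|\psi|^2m_0(\hat p)+\epsilon\mathcal P+\epsilon\mathcal Z+h\mathcal C+h^3\mathcal D+h^4\mathcal E+O_{\rm loc}(h^5)+O(\epsilon^3)\big]y.\tag{18}$$
The symbol $m_0$ is real and odd. The other named terms are sums of monomials with bounded coefficients in $\mathcal S$, and have these properties.

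- $\mathcal P=\psi^2e^{2i\theta}m_2(\hat p)+\text{c.c.}$, where $m_2(-k+\kappa)=c_1\kappa\,\eta(\kappa)$ and $\eta$ is an even cutoff near $0$.
- $\mathcal Z$ has inputs and outputs in a compact subset of $\{s<0\}$.
- $\mathcal C$ has inputs near $2\pi\mathbb Z$.
- $\mathcal D$ has inputs away from $\pm k$.
- Except for the $j=0$ part of $\mathcal E$, all of these have outputs away from $2\pi\mathbb Z$. In particular, their outputs avoid the inputs of $\mathcal C$.

*Proof.* Take $\mathcal T=1+\sum_{r=1}^4h^r\mathcal T_r$. At order $h^r$, any monomial whose symbol is smoothly divisible by $d_{jl}$ can be removed. This changes only higher orders and preserves the conditions $|j|\le r$, $j\equiv r$. Using real cutoffs, we keep only the parts supported in small neighborhoods of the zeros (a)–(d). We choose the terms with opposite $j$ to be complex conjugates.

*Order $h$.* The operator $\mathcal L_1$ has $J$ as its left factor, so its symbols contain $\Omega(p')$. This cancels the simple zero at $p=-k$ in (b). Only a contribution to $\mathcal C$ remains.

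*Order $h^2$.* The coefficients are $\psi^2$, $|\psi|^2$ and $\bar\psi^2$. All symbols are imaginary, since those of $\mathcal L_1,\mathcal L_2$ are imaginary and those of $\mathcal T_1$ are real. The $j=0$ part is a real operator, so its symbols are odd and vanish on $2\pi\mathbb Z$. Its $l=1$ part is removed by (a), and its $l=0$ part gives $m_0$.

The resonances (17) give $\mathcal Z$. At the double zero we keep $(c_*+c_1\kappa)\eta(\kappa)$. We must show that $c_*=0$.

*Order $h^3$.* The harmonics $j=\pm3$ give $\mathcal D$. The harmonics $j=\pm1$ contribute to $\mathcal C$, and also leave a term
$$\sum_lf_l(\zeta,\tau)e^{i\theta}\sigma^l\eta(\hat p+k)+\text{c.c.}$$
We must show that $f_0=f_1=0$.

*The two cancellations.* The terms of order at most $h^3$ do not depend on the long wave $F$, so we may set $F=0$ here. We treat the $e^{ij\theta}\sigma^l$ as independent formal harmonics.

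Because $Q=0$, Step 1 of Lemma 1 solves (1) up to $O(h^5)$ for an *arbitrary* envelope. Differentiate that series with respect to the envelope in an arbitrary direction $\varphi(\zeta)\in\mathcal S$, divide by $h$, and apply $\mathcal T^{-1}$. This gives a formal solution of the transformed equation through order $h^3$:
$$y=M_1^{1/2}(\varphi e^{i\theta}+\text{c.c.})+h\Big(\sum_lz_l\sigma^l+\text{harmonics }\pm2\Big)+\cdots .$$
Here $z_l=\nu_l\psi\bar\varphi+\text{c.c.}$ for some constants $\nu_l$.

The mean part of the equation at order $h^3$ is
$$\big((-1)^l-v\big)\partial_\zeta z_l=M_1^{1/2}(f_l\bar\varphi+\text{c.c.}).$$
No other term contributes, because the other outputs avoid $2\pi\mathbb Z$ and $m_0$ vanishes there. At any point, $\varphi$ and $\varphi_\zeta$ are independent complex numbers. Hence $\nu_l\psi=0$, and then $f_l=0$.

Since $z_l=0$, the component $(j,l)=(1,0)$ at order $h^2$ reduces to
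$$0=im_0(k)|\psi|^2\varphi+c_*\psi^2\bar\varphi .$$
As $\varphi$ is arbitrary, the $c_*$ term vanishes.

*Order $h^4$.* We keep all terms with $j=0$, and the parts with $j=\pm2,\pm4$ that lie near the zeros. By (c), these form $\mathcal E$. ∎

### C. Energy estimate

**Lemma 3.** Solutions of (14) satisfy $\|R(t)\|\le C\epsilon^{-1}\|R(t_0)\|$ for $0\le t_0\le t\le T_0/\epsilon^2$.

*Proof.* Let $\rho=\langle\zeta\rangle^{-1}$, and define
$$a(\zeta)=\exp\Big(K\int_{-\infty}^\zeta\rho^2\Big),\qquad\varrho=\sqrt a\,\rho .$$
Then $a'=K\varrho^2$. Choose a real even cutoff $\chi_1(p)$, supported in $\{s<0\}$ away from the inputs and outputs of $\mathcal P$, and equal to $1$ on those of $\mathcal Z$. Writing $s,\chi_1$ also for the multipliers, put
$$E(y)=\|y\|^2-\nu\langle y,asy\rangle+\langle\chi_1y,a\chi_1y\rangle .$$
We shall fix $K$ large and then $\nu>0$ with $\nu\|a\|_\infty\|s\|_\infty\le\frac12$. Then $E(y)$ is comparable to $\|y\|^2$.

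*Estimate for $y$.* We list the contributions to $dE/dt$, omitting terms bounded by $C\epsilon^2\|y\|^2$. The constants $c_\sharp,C_\sharp>0$ do not depend on $K$ or $\nu$.

1. We have $a_t+[J,a]=\epsilon a's+O(\epsilon^2)$. The operator $J_*-J$ is skew and commutes with the weights up to $O(\epsilon^2)$. Since $s\le-c_\sharp$ on the support of $\chi_1$, the free part contributes at most
$$-\epsilon K\big(\nu\|\varrho sy\|^2+c_\sharp\|\varrho\chi_1y\|^2\big).$$

2. The $m_0$ term is skew and commutes with the weights, both up to $O(\epsilon^2)$. It is therefore negligible.

3. The identity $m_2(-p-2k)=-m_2(p)$ gives $\mathcal P+\mathcal P^*=O(\epsilon)$. Also $\chi_1\mathcal P=O(\epsilon)$, and $m_2$ is divisible by $s$. So $\mathcal P$ contributes at most $C_\sharp\epsilon\nu\|\varrho sy\|^2$.

4. Since $\mathcal Z=\chi_1\mathcal Z\chi_1+O(\epsilon)$, this term contributes at most $C_\sharp\epsilon\|\varrho\chi_1y\|^2$.

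5. The symbols of $\mathcal D$ are divisible by $s$, so it contributes at most $C\epsilon^{3/2}\|y\|\,\|\rho sy\|$.

For large $K$, the first contribution absorbs the third and fourth. By Young's inequality it also absorbs the fifth.

Now choose a real even $2\pi$-periodic cutoff $\chi$ that equals $1$ on the inputs of $\mathcal C$. We require it to vanish near $\pm k$ and on the outputs of all terms of (18) with $j\neq0$. Put $z=\epsilon^{-1}\chi y$. Then $h\mathcal Cy=\epsilon^{3/2}\mathcal Cz$, and we obtain
$$\frac d{dt}E(y)\le-c\epsilon\|\rho sy\|^2+C\epsilon^2\|y\|^2+C\epsilon^{3/2}\|y\|\,\|\rho z\|.\tag{19}$$

*Estimate for $z$.* Apply $\epsilon^{-1}\chi$ to (18). By (15), the terms with $j\ne0$ become negligible to every order. The commutator with the $m_0$ term contains $\chi'$, and the $j=0$ part of $\mathcal E$ acquires a factor $\chi$. Both $\chi$ and $\chi'$ are divisible by $s$. Therefore
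$$z_t=\big[-J_*+i\epsilon|\psi|^2m_0\big]z+O_{\rm loc}(\epsilon)\,sy+O_{\rm loc}(\epsilon^{3/2})\,y+O(\epsilon^2)\,y .$$
Since $s$ does not vanish on the support of $\chi$, we have $\|\rho z\|\le C\|\rho sz\|$. Items 1 and 2 now give
$$\frac d{dt}E(z)\le-c\epsilon\|\rho z\|^2+C\|\rho z\|\big(\epsilon\|\rho sy\|+\epsilon^{3/2}\|y\|\big)+C\epsilon^2\big(\|y\|^2+\|z\|^2\big).\tag{20}$$

Add $\delta$ times (20) to (19), with $\delta>0$ small and fixed. Young's inequality absorbs the mixed terms and yields
$$\frac d{dt}\big[E(y)+\delta E(z)\big]\le C\epsilon^2\big[E(y)+\delta E(z)\big].$$
The bracket lies between $c\|R\|^2$ and $C\epsilon^{-2}\|R\|^2$. Gronwall's inequality finishes the proof. ∎

### D. Proof of Theorem 2

For charges that are small in $\ell^\infty$, the relation $q=MV+N(V)$ has a smooth inverse. Its Taylor remainder is bounded in $\ell^2$ by $C\|\delta q\|_{\ell^2}^2$. Thus (1) is a locally well-posed ordinary differential equation in $\ell^2$.

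The difference $R$ between the true and approximate solutions satisfies (14) with a source of size $O(\|R\|^2+\epsilon^7)$. As long as $\|R\|\le\epsilon^{7/2}$, Lemma 3 and Duhamel's formula give
$$\|R(t)\|\le C\epsilon^{-1}\big(\epsilon^5+T_0\epsilon^{-2}\epsilon^7\big)\le C\epsilon^4 .$$
For small $\epsilon$, this bound and the solution therefore continue up to $t=T_0/\epsilon^2$. Together with (4), it proves (13). ∎

## V. Conclusion

We have established the following for the modified Noguchi line without shunt inductors and with the cubic charge law of [3].

- **The KE equation is realized exactly.** Suitable values of $\gamma$, $k$ and $\beta_*/\alpha^2$ give Eq. (8), with an explicit nonzero Raman coefficient.
- **Every smooth linear potential is realized.** It is supplied by a free long wave in the homogeneous line.
- **The circuit follows the envelopes.** Positons of all orders and localized breathers obey the error bound (13) on any finite interval of slow time. Away from the KE point, the same bound holds for Eq. (3) at every carrier wavenumber in $(0,\pi)$, without a nonresonance assumption.

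The KE point is obtained by a topological argument and is not given in closed form. The line is assumed lossless. The breather on a nonzero background considered in [3] is not covered, because the weight in Lemma 3 requires a localized envelope.
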